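\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\M}{{\cal M}}
\newcommand{\C}{{\bf C}}
\newcommand{\Sec}[1]{\begin{center}\section{#1}\end{center}}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1.}\ }

\title{THE LEAVES OF THE\\ KRICHEVER-PHONG FOLIATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\Sec{INTRODUCTION}

The Seiberg-Witten solution of $N=2$ supersymmetric Yang-Mills theory \cite{sw} and the Whitham averaging of finite zone solutions lead to the same geometrical object. This is a family of Riemann surfaces with a differential $Q\,dE$ whose derivatives in the moduli are holomorphic. Krichever and Phong \cite{kp} placed such families in one configuration space $\M_g(n,m)$ of surfaces with two Abelian integrals $E,Q$, and Carroll's survey \cite{ca} ends with an account of their construction. Their basic theorem concerns the open set ${\cal D}$ where $dE$ and $dQ$ have no common zero. There the Whitham times, the periods of $dE$ and $dQ$, and the actions $a_i=\oint_{A_i}Q\,dE$ are local coordinates. Fixing all but the $a_i$ gives $g$-dimensional leaves $\M$, and the Jacobian bundle over a leaf carries a symplectic form $\omega_{\M}$. The theorem does not say which leaves exist, nor what happens outside ${\cal D}$.

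Something does happen already in genus zero. For $E=\kappa^2+u=z^{-2}$ one has
\begin{equation}
Q=\kappa^3+\tfrac32u\kappa=z^{-3}-\tfrac38u^2z+O(z^3).
\end{equation}
The time $-3u^2/8$ is not a coordinate at $u=0$, where $dE$ and $dQ$ vanish together and the curve $(E,Q)$ has a cusp. Two solutions of the Whitham equations meet there.

To state the main result take one puncture $P$, with
\begin{equation}\label{one}
E=z^{-n};\qquad Q=z^{-m}+\sum_{k>-m}q_kz^k;\qquad T=(q_{1-m},\dots,q_{n-1}).
\end{equation}
Let $\tau_E,\tau_Q\in\C^{2g}$ be the periods of $dE,dQ$ on a canonical homology basis. The leaf $\M(\tau_E,\tau_Q,T)$ consists of all genus $g$ data, including the basis, with these periods and times.

\stat{THEOREM 1.1}{\it Let $n>m\geq1$ be coprime and $g\geq1$. The leaf $\M(\tau_E,\tau_Q,T)$ is empty if and only if

(i) $m=1$ and $\tau_Q=0$, or

(ii) $\tau_E=\tau_Q=0$ and $g>(n-1)(m-1)/2$.

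\noindent Every other leaf is a reduced local complete intersection of pure dimension $g$, and meets ${\cal D}$ in a dense open set. The form $\omega_{\M}$ extends over its smooth part and is nondegenerate exactly over ${\cal D}$.}
\medskip

Thus the times are never an obstruction, and in the KP case $m=1$ treated in \cite{ca} the only condition is that the quasimomentum $Q$ should not be single valued. The proof rests on Theorem 2.1, which extends the coordinate theorem of \cite{kp} to common zeros, for any punctures and pole orders. Except at multiply covered curves, the Krichever-Phong functions give a finite branched covering, and we compute its degree.

For one meromorphic differential the possible periods are known, even in a given stratum (cf. \cite{cfg,cf}). For pairs there are partial results in the holomorphic case \cite{de} and a conditional existence theorem in the meromorphic case \cite{ku}; these do not prescribe the times. Common zeros on hyperelliptic curves are studied in \cite{hks,kmm}, and \cite{cs} constructs universal deformations of a singular curve with one differential. For two real normalized differentials with double poles, smoothness and constancy of dimension of the leaves appear as a conjecture in \cite{gkb}. We do not treat the connectedness of leaves, nor their existence for several punctures or noncoprime orders.

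\Sec{WHITHAM COORDINATES}

We recall the setting of \cite{kp}, with any $g\geq0$ and $N\geq1$ punctures $P_\alpha$. A point $x\in\M_g(n,m)$ is a surface $\Sigma$ with Abelian integrals $E,Q$, that is, meromorphic differentials together with constants of integration. At $P_\alpha$ the pole of $dE$ has order exactly $n_\alpha+1$ and that of $dQ$ has order at most $m_\alpha+1$; there are no other poles. One cuts $\Sigma$ along canonical cycles $A_i,B_i$ and paths from $P_1$ to the $P_\alpha$, and fixes coordinates with
\begin{equation}\label{exp}
E=z_\alpha^{-n_\alpha}+R^E_\alpha\log z_\alpha;\qquad
Q=R^Q_\alpha\log z_\alpha+\sum_{k\geq-m_\alpha}q_{\alpha,k}z_\alpha^k
\end{equation}
(omit $z_\alpha^{-n_\alpha}$ if $n_\alpha=0$). The times are the $q_{\alpha,k}$ with $k<n_\alpha$, together with $q_{\alpha,n_\alpha}$ for $\alpha\geq2$. They differ from those of \cite{kp} by an invertible triangular substitution. Let $\Pi$ list the times and the periods and independent residues of $dE,dQ$. Put $\Phi=(\Pi,a_1,\dots,a_g)$, the loops $A_i$ being based at a point where $E$ has a fixed value. A leaf is a level set of $\Pi$, with the analytic structure given by its equations.

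The data $(\Sigma,P_\alpha,E)$ form a manifold ${\cal H}$ of dimension $4g-3+2N+\sum n_\alpha$, and $\M_g(n,m)$ is a vector bundle over ${\cal H}$ of rank $r=g+N+\sum m_\alpha$. Its dimension equals the number of components of $\Phi$.

Let $Z$ be the divisor of common zeros of $dE$ and $dQ$. At a zero $\gamma$ of $dE$, of order $p-1$, write
\begin{equation}
E=E(\gamma)+z^p;\qquad Q=\phi(z)=\sum\phi_jz^j.
\end{equation}
Call $x$ {\it primitive} if, at each $\gamma$, the integer $p$ and the $j$ with $\phi_j\neq0$ have no common factor. Then $(z^p,\phi(z))$ normalizes a plane branch $C_\gamma$, which is singular exactly when $\gamma\in Z$.

For a reduced plane curve singularity $C$ let $e(C)$ be the multiplicity of the $\delta$-constant stratum in the base of its semi-universal deformation. By \cite[Theorem 1]{fgs} this is the Euler number of the compactified Jacobian of a rational curve with $C$ as its only singularity. It is $1$ if all branches of $C$ are smooth, and $(p+q-1)!/(p!\,q!)$ for the branch $(z^p,z^q)$ (cf. \cite{be,fgs}).

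\stat{THEOREM 2.1}{\it Let $x\in\M_g(n,m)$.

(a) The kernel of $d\Phi$ at $x$ has dimension $\deg Z$.

(b) The point $x$ is isolated in its fiber of $\Phi$ if and only if it is primitive.

(c) In that case $\Phi$ is, near $x$, a finite branched covering of degree $\prod_{\gamma\in Z}e(C_\gamma)$.}
\medskip

So for generic nearby times, periods and actions, exactly $\prod e(C_\gamma)$ solutions lie near $x$. Primitivity is automatic in the situation of Theorem 1.1.

\stat{LEMMA 2.2}{\it If $N=1$, $n\neq m$ are coprime positive integers and $q_{-m}\neq0$, then $x$ is primitive.}
\medskip

Otherwise a nontrivial rotation of $z$ preserves $E$ and $Q$ near some $\gamma$. It preserves the nonconstant meromorphic function $h=dQ/dE$, and also $h'=dh/dE$. The field $\C(h,h')$ therefore defines a map $\Sigma\to\Sigma'$ of degree $l>1$, and $dE=dh/h'$ and $dQ=h\,dE$ are pulled back from $\Sigma'$. Every preimage of a pole is a pole, so the map is totally ramified at $P$. Then $l$ divides both $n$ and $m$, a contradiction.

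\medskip
To prove Theorem 2.1 we first parametrize the deformations of $E$ by cutting and pasting (cf. \cite{gka,kb}). Take $\rho$ so small that the discs $|z|\leq2\rho$ about the $\gamma$ are disjoint and miss the cuts and punctures. Let $\Sigma^\circ$ be the complement of the discs $|z|\leq\rho$. At each $\gamma$ put
\begin{equation}\label{Eu}
E_u(t)=t^p+u_2t^{p-2}+\dots+u_p;\qquad z=E_u(t)^{1/p}=t+O(1/t).
\end{equation}
For small $u$ this identifies the annulus $\rho<|z|<2\rho$ with a collar of the disc $|E_u(t)|<(2\rho)^p$. Attaching these discs to $\Sigma^\circ$ gives a surface $\Sigma_u$, on which $E$ extends as $E(\gamma)+E_u(t)$. There are $d=2g-2+N+\sum n_\alpha$ parameters $u$ in all.

The $2g+N-1$ periods and residues of $dE$ have independent differentials on ${\cal H}$, and $u$ is a coordinate system on their level set. Indeed, let a tangent vector preserve them, and let $\delta E$ be the variation of $E$ in local trivializations. If $\delta E$ is divisible by $dE$ at every $\gamma$, the quotients $\delta E/dE$ are holomorphic vector fields vanishing at the $P_\alpha$. Correcting the trivializations by these fields makes both $\delta E$ and the Kodaira-Spencer cocycle zero. Such tangent vectors thus inject into the $d$-dimensional space of classes $\delta E$ mod $dE$. Since $\dim{\cal H}=d+2g+N-1$, the first assertion follows. The second holds because the polynomials $\sum\delta u_it^{p-i}$ represent each class once.

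It is therefore enough to study $\Phi$ on the manifold ${\cal X}$ of pairs $(u,Q)$, of dimension $d+r$. All the $\Sigma_u$ contain $\Sigma^\circ$, with the same $E$, so their integrals $Q$ can be compared there. Call $f$ {\it admissible} if it is an Abelian integral on $\Sigma^\circ$, single valued around each $\gamma$, with the singularities allowed for $Q$ in (\ref{exp}). The remaining components of $\Phi$ on ${\cal X}$ are the values $L(Q)$ of one fixed linear map on admissible functions, and
$$(\spadesuit)\quad\mbox{if $f\,dE$ extends holomorphically to the discs of $\Sigma$ and $L(f)=0$, then $f=0$.}$$
For $f$ is then single valued, and the vanishing of the times leaves $f\,dE$ with at most a simple pole at $P_1$. By the residue theorem it is holomorphic, and its $A$-periods are zero.

Now let $v$ be tangent to ${\cal X}$ at $x$ and let $f_v$ be the variation of $Q$ on $\Sigma^\circ$. On a disc $f_v\,dE=\delta Q\,dE-\delta E\,dQ$, with variations taken at fixed $t$. The polar part of $f_v$ at $\gamma$ is thus that of $-\delta E\,\phi'/(pt^{p-1})$, where $\delta E$ is any polynomial of degree at most $p-2$. The vectors with given $\delta u$ differ by arbitrary admissible functions holomorphic in the discs. Hence $v\mapsto f_v$ has a kernel of dimension $\deg Z$, and its image consists of the $f$ for which $f\,dE$ is holomorphic in the discs and vanishes on $Z$. Imposing $d\Pi(v)=0$ as in $(\spadesuit)$ gives an exact sequence
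\begin{equation}\label{seq}
0\to\C^{\deg Z}\to\ker d\Pi\to H^0(K-Z)\to0;\qquad
da_i(v)=\oint_{A_i}f_v\,dE,
\end{equation}
where $K$ is the canonical class. This proves (a).

When $Z\neq0$ the first variation does not suffice, and one uses the first nonzero variation along an arc.

\stat{LEMMA 2.3}{\it Let $(u(s),Q_s)$ be a holomorphic arc in ${\cal X}$ through $x$.

(1) If $Q_s-Q_0=s^\nu f+O(s^{\nu+1})$ on $\Sigma^\circ$, then $f\,dE$ extends holomorphically to the discs of $\Sigma$.

(2) If $Q_s\equiv Q_0$ on $\Sigma^\circ$ and $x$ is primitive, then $u(s)\equiv0$.}
\medskip

For (1), the form $\partial_sQ\,dE-\partial_sE\,dQ$ is holomorphic in $(s,t)$ on a disc. It does not depend on the trivialization, so on the collar it equals $\nu s^{\nu-1}f\,dE+O(s^\nu)$. Its Taylor coefficients in $s$ of order less than $\nu-1$ vanish on the collar, hence on the disc, and the next one extends $\nu f\,dE$.

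For (2), the map $t\mapsto(E_{u(s)},Q_s)$ sends the collar, and so the whole $t$-disc, into the curve normalized by $(z^p,\phi(z))$. It lifts to the normalization, which means that $z$ extends holomorphically over the $t$-disc. Thus $E_{u(s)}=z^p$ there. All $p$ roots of $E_{u(s)}$ lie in this disc, so they coincide. Their sum is zero, so $u(s)=0$.

\medskip
In case (1) with $f\neq0$, statement $(\spadesuit)$ shows that $\Phi-\Phi(x)=s^\nu L(f)+\cdots$ has order exactly $\nu$. With (2), this shows that the fiber through a primitive point contains no nonconstant arc, so the point is isolated. Conversely, suppose $\phi(z)=\psi(z^l)$ at some $\gamma$, with $l>1$ dividing $p$. Then $E_u=(t^l+s)^{p/l}$, $Q_s=\psi(t^l+s)$ is a nonconstant arc in the fiber. This proves (b).

Next we separate the contributions of the different $\gamma$. For $\psi$ holomorphic on the annulus, let $\psi_+$ be the part of the Laurent series of $\psi(z(t))$ with nonnegative powers of $t$. Define
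\begin{equation}\label{ck}
c_k(u;\psi)=\mbox{the coefficient of $z^{-k}$ in $\psi_+$};\qquad
c_k(u)=c_k(u;\phi)\qquad(1\leq k<p).
\end{equation}
This is continuous and linear in $\psi$, holomorphic in $u$, and zero at $u=0$. Let $\mu_\gamma$ be the local degree at $0$ of $c=(c_k):\C^{p-1}\to\C^{p-1}$.

Choose $r$ points of $\Sigma^\circ$ such that evaluation $\ell$ at these points is injective on the $r$-dimensional space of integrals $Q$ on $\Sigma$. Then $(u,\ell(Q))$ are coordinates on ${\cal X}$. Let $\Psi$ be the map whose components are $\ell(Q-Q_0)$ and the $c_k(u)$ for all $\gamma$. We claim that $\Psi$ and $\Phi-\Phi(x)$ have the same order along every arc.

In case (1) with $f\neq0$ we have $f=\sum_{k>-p}f_kz^k$ near $\gamma$. Since $Q_s$ is holomorphic in $t$ we have $(Q_s)_+=Q_s$. Therefore
\begin{equation}
s^\nu f_{-k}+O(s^{\nu+1})=c_k(u(s);Q_s)=c_k(u(s))+c_k(u(s);Q_s-Q_0).
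\end{equation}
The last term is $O(s^{\nu+1})$, because $c_k(0;\cdot)=0$. Thus $\Psi=s^\nu(\ell(f),f_{-k})+\cdots$. If all $f_{-k}$ vanish, $f$ is a nonzero Abelian integral on $\Sigma$ and $\ell(f)\neq0$. So $\Psi$ has order $\nu$. If instead $Q_s\equiv Q_0$, both maps vanish on the arc. This proves the claim.

Two ideals of $\C\{x_1,\dots,x_l\}$ with the same order along every arc have the same integral closure \cite{lt}. They then have the same zero set and, if this is a point, the same multiplicity. For an ideal generated by $l$ functions the multiplicity is the local degree of the map they define. Hence at a primitive point every $\mu_\gamma$ is finite, and
\begin{equation}\label{prod}
\deg_x\Phi=\prod_\gamma\mu_\gamma.
\end{equation}

\Sec{ACTION AND LOCAL DEGREE}

To finish Theorem 2.1 we must show that $\mu_\gamma=e(C_\gamma)$. Note that $\mu_\gamma$ is a Milnor number. Put $V(u)=\oint G(z(t))\,dt$ with $dG=\phi\,d(z^p)$, which is the action of a dispersionless string equation (cf. \cite{gg}). The derivatives $\partial V/\partial u_i=\oint\phi\,t^{p-i}dt$ give the coefficients of $t^{-1},\dots,t^{1-p}$ in $\phi-\phi_+$, and these generate the same ideal as the $c_k$. We compute this number on a rational curve, by a transversality argument modeled on \cite{fgs} (cf. also \cite{zh}). Theorem 2 of \cite{fgs}, which is corrected in \cite{zh}, is not used.

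We quote the following from \cite{dh} (see also \cite[Theorem D.2]{fgs} and \cite{sh}).

\medskip\noindent
$(\clubsuit)$ Consider the semi-universal base of a reduced plane curve singularity with invariant $\delta$. The locus where the $\delta$-invariants of the fiber add up to at least $l\leq\delta$ is analytic, of pure codimension $l$. For $l=\delta$ its tangent cone is supported on the image of the conductor ideal, a linear subspace of codimension $\delta$.
\medskip

For coprime $n,m\geq2$ let ${\cal B}$ be the affine space of polynomials
\begin{equation}
F=Q^n-E^m+\sum_{in+jm<nm}\beta_wE^iQ^j;\qquad w=nm-in-jm.
\end{equation}
Distinct monomials have distinct $w$. Each curve $F=0$ is irreducible, with one place at infinity, where it has an expansion (\ref{one}). Substitution gives
\begin{equation}\label{tri}
n\,q_{w-m}=-\beta_w+(\mbox{a polynomial in the $\beta_{w'}$ with $w'<w$}).
\end{equation}
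Every $w$ with $1\leq w<n+m$ occurs, and $w=n+m$ does not. So $T$ is a submersion on ${\cal B}$, and its fibers $\Lambda_T$ are the translates of the span $W$ of the monomials with $in+jm<nm-n-m$. The dimension of $W$ is $\delta_0=(n-1)(m-1)/2$. This is also the arithmetic genus of the curve completed by a smooth point at infinity, and the forms $h\,dE/F_Q$ with $h\in W$ are regular at that point. Singular points stay bounded as $F$ varies in a bounded set, since $Q^n-E^m$ has an isolated critical point.

Suppose $F\in\Lambda_T$ is rational, so that the $\delta$-invariants of its singular points $o$ add up to $\delta_0$. No nonzero $h\in W$ lies in the conductor at every $o$, since $h\,dE/F_Q$ would then be holomorphic on ${\bf P}^1$. Let $S$ be the product of the $\delta$-constant strata of the points $o$. By $(\clubsuit)$ the classifying map immerses $\Lambda_T$ in the product of the semi-universal bases, with tangent space complementary to the tangent cone of $S$. The intersection number with $S$ is therefore the multiplicity of $S$ (cf. \cite[\S12.4]{fu}), namely
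\begin{equation}\label{int}
I(F)=\prod_oe(o).
\end{equation}
Near $F$ the preimage of $S$ is the set of rational curves. By openness of versality, (\ref{int}) also gives the intersection number of $\Lambda_{T'}$ with $S$ at each nearby rational curve $F'\in\Lambda_{T'}$.

The rational curves in ${\cal B}$ are parametrized by monic polynomials $E(\kappa),Q(\kappa)$ of degrees $n,m$, with no term $\kappa^{n-1}$ in $E$. These pairs form the hypersurface $q_{-m}=1$ in $\M_0(n,m)$. The map to ${\cal B}$ is injective and homogeneous for positive weights, hence proper, and so is a homeomorphism onto its image.

Let $x'$ be the point corresponding to $F$. For generic $T'$ near $T$ there are $\deg_{x'}\Phi$ points near $x'$ with times $T'$, and $d\Phi$ is invertible at each. By Theorem 2.1(a) the corresponding curves have only smooth branches, so each has intersection number $1$. Conservation of intersection numbers gives
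\begin{equation}\label{gz}
\deg_{x'}\Phi=\prod_oe(o).
\end{equation}

Return now to a primitive branch $(z^p,\phi(z))$. Give $u_i$ the weight $i$. Then $c_k(u;z^j)$ is homogeneous of weight $j+k$, so it vanishes to order at least $j/p$. By Nakayama's lemma, changing $\phi$ in sufficiently high orders does not change the ideal $(c_k)$. Nor does it change the ring $\C\{z^p,\phi\}$, which contains all high powers of $z$. We may thus take $\phi$ to be a monic polynomial of large degree $m$ prime to $p$.

Apply (\ref{gz}) to $E=\kappa^p$, $Q=\phi(\kappa)$. The only zero of $dE$ is $\kappa=0$, so the left side is $\mu_\gamma$ by (\ref{prod}). The singularity at $\kappa=0$ is $C_\gamma$ and all other branches are smooth, so the right side is $e(C_\gamma)$. This completes the proof of Theorem 2.1.

\Sec{PERIODS AND RESONANCES}

We now prove the existence statement of Theorem 1.1. By Lemma 2.2 and Theorem 2.1, $\Phi$ is finite, hence open, at every point of the form (\ref{one}). It follows that $\Pi$ is open and that its level sets have pure dimension $g$. In particular the set $U_g$ of values $(\tau_E,\tau_Q,T)$ attained in genus $g$ is open.

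This set is invariant under $Sp(2g,{\bf Z})$, acting by change of basis. It is also invariant under the scaling $(E,Q,z)\mapsto(\lambda^nE,\lambda^mQ,z/\lambda)$, which gives
\begin{equation}\label{scale}
\tau_E\mapsto\lambda^n\tau_E;\qquad\tau_Q\mapsto\lambda^m\tau_Q;\qquad
q_k\mapsto\lambda^{m+k}q_k.
\end{equation}
The use of openness and modular invariance comes from Kapovich's proof of Haupt's theorem \cite{ka}. Here the scaling lets us replace his appeal to Ratner's theorem by the iteration of one Dehn twist, which reduces the problem to a single leaf of periodic spectral curves. That leaf is reached by opening resonant double points of a rational curve (cf. \cite{hks,kc} for this device).

\stat{LEMMA 4.1}{\it Let $n\geq2$ and $m\geq1$ be coprime, in either order of size, and let $g\geq1$. There are genus $g$ data with $E=z^{-n}$ single valued and $Q=z^{-m}+O(z^n)$, such that the periods of $dQ$ form a primitive integer vector.}
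\medskip

Start with $E=\kappa^n$, $Q=\kappa^m$ on ${\bf P}^1$. Put $\zeta=e^{2\pi i/n}$, so that $\zeta^m\neq1$, and choose $\kappa_j$ with
\begin{equation}
(\zeta^m-1)\kappa_j^m=j\qquad(j=1,\dots,g).
\end{equation}
Identify $\kappa_j$ with $\zeta\kappa_j$. On the resulting nodal curve $E$ is single valued, and $Q$ jumps by $j$ at the $j$th node.

We deform this curve at $\kappa=0$ by (\ref{Eu}). At the $j$th node let $\Delta_j$ be a small disc about $E_j=\kappa_j^n$. Replace its two preimages at $\kappa_j$ and $\zeta\kappa_j$ by the neck
\begin{equation}\label{neck}
\xi\eta=\epsilon_j;\qquad E=E_j+v_j+\xi+\eta\in\Delta_j.
\end{equation}
With $y=\xi-\eta$ this is the double cover $y^2=(E-E_j-v_j)^2-4\epsilon_j$ of $\Delta_j$. It is trivial over a collar when $(\epsilon_j,v_j)$ is small. We obtain a flat family of irreducible nodal curves of arithmetic genus $g$, with $n-1+2g$ parameters. All of them contain the complement $\Sigma^\circ$ of $2g+1$ discs in ${\bf P}^1$. Let $A_j\subset\Sigma^\circ$ be a circle about $\kappa_j$.

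Sections of the dualizing sheaf with a pole of order at most $m+1$ at $\infty$ form a vector bundle of rank $g+m$, since $H^1$ vanishes on the fibers. The $A_j$-periods are independent functionals on it, being residues at the nodes on the central fiber. The sections $dQ$ with zero $A_j$-periods have single valued primitives $Q$ on $\Sigma^\circ$. These primitives form a bundle of rank $m+1$, whose total space ${\cal X}$ has dimension $n+m+2g$.

Near a node write
$$dQ=\Big(h_0+\sum_{i\geq1}(h_i\xi^i+h_{-i}\eta^i)\Big)\frac{d\xi}{\xi},$$
with coefficients holomorphic on ${\cal X}$. The $A_j$-period being zero, $h_0=0$. Hence $dQ$ has a primitive $\tilde Q$ on the neck which is holomorphic in all the variables, including at $\epsilon_j=0$. Normalize it to equal $Q$ on the collar at $\kappa_j$. On the other collar it equals $Q-b_j$, for a holomorphic function $b_j$ on ${\cal X}$. Consider
$$\Phi'=(b_1,\dots,b_g;\ q_{-m},\dots,q_{n-1};\ a_1,\dots,a_g):{\cal X}\to\C^{n+m+2g}.$$
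Its value at the central point is $(1,\dots,g;\,1,0,\dots,0;\,0,\dots,0)$. We claim that this point is isolated in its fiber.

Take an arc in the fiber and suppose that $Q_s-Q_0=s^\nu f+\cdots$ on $\Sigma^\circ$, with $f\neq0$. The argument of Lemma 2.3(1) shows that $f\,dE$ is holomorphic at $\kappa=0$. On a neck write $\tilde Q_s=G_0+G_1y$, with $G_0,G_1$ holomorphic in $(E,s)$. Differentiating at fixed $E$ gives
\begin{equation}
y\,\partial_s\tilde Q_s=H_0+H_1y,
\end{equation}
where $H_0,H_1$ are again holomorphic, since $y\,\partial_sy=\frac12\partial_s(y^2)$. As $b_j$ is constant, the left side is $O(s^{\nu-1})$ on both collars. So $H_0,H_1$ are divisible by $s^{\nu-1}$ on $\Delta_j$.

At $s=0$ we have $y=\pm(E-E_j)$. Thus $f\,dE$ has at most simple poles at $\kappa_j$ and $\zeta\kappa_j$, with opposite residues. These vanish because $a_j$ is constant. The times being constant, $f\,dE$ has at most a simple pole at $\infty$. It is therefore zero on ${\bf P}^1$, a contradiction.

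Hence $Q_s\equiv Q_0$ on $\Sigma^\circ$, and the argument of Lemma 2.3(2) gives $u(s)\equiv0$. Comparing the two collars of a neck gives $2G_1y=R(E)$, where $R=(1-\zeta^m)\kappa^m+j$ and $\kappa$ is the branch of $E^{1/n}$ near $\kappa_j$. So $4G_1^2y^2=R^2$ throughout $\Delta_j$. The only zero of $R$ in $\Delta_j$ is $E_j$, and both zeros of $y^2$ lie in $\Delta_j$. Therefore $v_j=\epsilon_j=0$, and the arc is constant. This proves the claim.

It follows that $\Phi'$ is finite, hence open, at the central point. Choose a nearby point with the same $b_j$ and $q_k$, but with all $a_j\neq0$. If $\epsilon_j$ were zero, $Q\,dE$ would be holomorphic in a disc bounded by $A_j$, and $a_j$ would vanish. So the curve is smooth of genus $g$.

Let $B_j$ follow the circle $|\kappa|=|\kappa_j|$ from $\kappa_j$ to $\zeta\kappa_j$ and return through the neck. The $|\kappa_j|$ are distinct, so $A_j,B_j$ are canonical up to orientation. The periods of $dQ$ are $0$ on $A_j$ and $\pm j$ on $B_j$. This proves Lemma 4.1.

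\medskip
Now let $n>m$ again. Let ${\bf e}$ be the period vector with $B_1$-period $1$ and all other periods zero. Since $Sp(2g,{\bf Z})$ is transitive on primitive vectors, Lemma 4.1 gives $(0,{\bf e},0)\in U_g$. If $m\geq2$ we may also apply it with the two integrals interchanged. The condition $T=0$ is symmetric, as it says that $Q^n/E^m=1+O(z^{n+m})$. So in this case $({\bf e},0,0)\in U_g$ as well.

Take any $(\tau_E,\tau_Q,T)$ with $\tau_Q\neq0$. After a change of basis the $A_1$-entry $c$ of $\tau_Q$ is nonzero. Replace $B_1$ by $B_1+lA_1$ and apply (\ref{scale}) with $\lambda^m=1/(lc)$. As $l\to\infty$ the transformed data satisfy
\begin{equation}
\tau_Q\to{\bf e};\qquad\tau_E=O(l^{1-n/m})\to0;\qquad T\to0.
\end{equation}
Since $U_g$ is open, they lie in $U_g$ for large $l$. By invariance so do the original data. If $m\geq2$, $\tau_Q=0$ and $\tau_E\neq0$, the same argument applies with $c$ an entry of $\tau_E$ and $\lambda^n=1/(lc)$; the limit is then $({\bf e},0,0)$.

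There remains $\tau_E=\tau_Q=0$ with $m\geq2$ and $g\leq\delta_0$. By scaling and openness it suffices to treat $T=0$. In the space $\Lambda_0$ of Section 3 the curve $Q^n=E^m$ has a single singular point, with invariant $\delta_0$. By $(\clubsuit)$ the nearby curves of geometric genus at most $g$ form an analytic subset of $\Lambda_0$ of dimension at least $g$. Those of genus $g'<g$ come from the genus $g'$ leaf $\M(0,0,0)$, through the holomorphic map obtained by solving (\ref{tri}) for the $\beta_w$. That leaf has dimension $g'$. Countably many holomorphic images of sets of dimension less than $g$ cannot cover a set of dimension $g$. Hence genus exactly $g$ occurs.

Finally, the two exceptional leaves are indeed empty. In case (i), $Q$ would be a meromorphic function of degree one. In case (ii), the Weierstrass semigroup at $P$ would contain $n$ and $m$, and so would have at most $\delta_0$ gaps.

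\Sec{SYMPLECTIC GEOMETRY}

Over ${\cal D}$ the form of \cite{kp} on the Jacobian bundle of a leaf is
\begin{equation}\label{om}
\omega_{\M}=\sum_1^g\delta Q(\gamma_i)\wedge\delta E(\gamma_i)=\sum_1^gda_i\wedge d\theta_i,
\end{equation}
where the $\theta_i$ are the normalized Abel coordinates of the divisor $\sum\gamma_i$. The next statement holds for any punctures and pole orders, and with Lemma 2.2 it completes the proof of Theorem 1.1.

\stat{THEOREM 5.1}{\it Let $g\geq1$ and let $\M$ be the leaf through a primitive point $x$. Near $x$ it is a reduced local complete intersection of pure dimension $g$, in which $\M\cap{\cal D}$ is dense. Its tangent space at $x$ has dimension $g-1+h^0(Z)$, so it is smooth at $x$ exactly when $h^0(Z)=1$. The form $\omega_{\M}$ extends holomorphically over the smooth part, with rank $2(g-\deg Z)$.}
\medskip

Since $\Phi$ is finite near $x$, the leaf has pure dimension $g$ and is a local complete intersection, and $a=(a_i)$ is finite on it. The dimension of the tangent space follows from (\ref{seq}) and Riemann-Roch. Also by (\ref{seq}), the rank of $da$ on the tangent space is $h^0(K-Z)$. This is less than $g$ when $Z\neq0$, because $K$ has no base points. But a finite map has rank $g$ at the general point of each component of the reduced leaf. So ${\cal D}$ is dense in $\M$ (compare the argument for Severi varieties in \cite{ac}). A generically smooth local complete intersection is reduced.

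The last expression in (\ref{om}) is holomorphic over the smooth part of $\M$. Its local determinations agree over ${\cal D}$, hence everywhere by density. The $d\theta_i$ are independent of one another and of the differentials from the base. The rank is thus $2h^0(K-Z)$, which equals $2(g-\deg Z)$ when $h^0(Z)=1$. This proves Theorem 5.1.

\medskip
Singular leaves do occur in the KP case. In $\M_2(4,1)$ take $y^2=w^5+1$, $E=w^2$ and $dQ=w^2dw/2y$. Then $Z$ is the canonical divisor over $w=0$, and both branches $C_\gamma$ are ordinary cusps. The leaf is a surface with a three-dimensional tangent space, and $\Phi$ has local degree $4$.

We return finally to the real leaves of $\M_g(n,1)$, on which all periods are imaginary. With $q_0=0$, the coefficients $q_1,\dots,q_{n-1}$ are the averaged integrals $H_1,\dots,H_{n-1}$ of the Lax operator $L_n$. The periods of $dQ$ and $dE$ give the frequencies of the finite zone solution in the first and $n$th flows. Theorem 1.1 says that in every positive genus these integrals and both frequency vectors can be prescribed at will, provided only that the first vector is nonzero. (The solutions so obtained are in general complex.) Each such choice gives a phase space of dimension $2g$, symplectic on a dense open set. On that set one has the Krichever-Phong formula, which in the notation of \cite{ca} reads
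\begin{equation}
\omega_{\M}=-{\rm Res}_P\frac{\langle\delta\psi^*\wedge\delta L_n\psi\rangle}{\langle\psi^*\psi\rangle}\,dQ
\end{equation}
for the Baker-Akhiezer function $\psi$ and its dual, wherever the averages exist. By density it persists at smooth points of the leaf outside ${\cal D}$ wherever the right side is defined and continuous, and there the rank drops by exactly $2\deg Z$.

\end{document}
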